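\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Favard and Bochner theorems for planar orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The elliptic Ginibre and non-Hermitian Wishart ensembles are exactly solvable because the Hermite and Laguerre polynomials remain orthogonal in the complex plane. We consider the problem of finding all real orthogonal polynomials with this property. First, we show that every polynomial sequence is orthogonal with respect to some positive planar weight. Rigidity appears in the Hermitian limit. If the real measure has an exponential moment, and the first-order correction to the planar norms grows at most polynomially in the degree, then the polynomials are eigenfunctions of a differential-difference operator. When one tail of the measure is lighter than every exponential, such a limit exists precisely for the Hermite, Laguerre and Jacobi polynomials. Finally, we prove that exactly three families with an exponential moment admit deformations with geometric norms. Two of them give the elliptic Ginibre and non-Hermitian Wishart ensembles. The third is a Meixner--Pollaczek ensemble on equally spaced horizontal lines, which we construct explicitly and whose limiting spectral distribution we compute.
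\end{abstract}

\maketitle

\section{Introduction}

In 1935, Favard \cite{Fa35} showed that a real three-term recurrence with a sign condition is all that a polynomial sequence needs in order to be orthogonal on the real line. In the same year, Szeg\H{o} \cite{Sz35} studied polynomials that are orthogonal on several curves at once, a basic example being the Chebyshev polynomials on confocal ellipses. Orthogonality in the plane entered random matrix theory through the work of Ginibre \cite{Gi65}. Families that are orthogonal both on the line and in the plane are especially useful there, since they describe the passage from Hermitian to non-Hermitian statistics, see \cite{FKS97}.

Let us fix the setting. Throughout, $z=x+iy$, and $\mu$ is a probability measure on $\R$ with infinite support and finite moments. Its orthonormal polynomials satisfy
\begin{equation}\label{rec}
zP_k(z)=a_{k+1}P_{k+1}(z)+b_kP_k(z)+a_kP_{k-1}(z),\qquad P_0=1,
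\end{equation}
where $a_0=0$, $a_k>0$ for $k\ge1$, and $b_k\in\R$. A probability measure $m$ on $\C$ with finite moments is a \emph{planar orthogonality measure} for $(P_k)$ if
\begin{equation}\label{planar}
\int_\C P_k(z)\overline{P_l(z)}\,dm(z)=H_k(m)\,\delta_{k,l}.
\end{equation}
It defines the determinantal ensemble
\begin{equation}\label{gas}
\frac1{Z_N}\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^N dm(z_j).
\end{equation}
For such an ensemble, multiplication by $z$ is tridiagonal. This leads to explicit spectral moments \cite{ABO26} and, when $m$ is symmetric about $\R$, to the skew-orthogonal polynomials of the symplectic counterpart \cite{AEP22}.

The standard examples depend on a parameter $\tau\in(0,1)$. We rescale $z$ so that the polynomials are independent of $\tau$.
\begin{itemize}
\item \textbf{Hermite polynomials} \cite{EM90,DGIL94}. The measure is the Gaussian weight of the elliptic Ginibre ensemble, and $H_k=\tau^{-k}$.
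\item \textbf{Laguerre polynomials} \cite{Ka01,Os04,Ak05}. The measure is the Bessel weight of the non-Hermitian Wishart ensemble, and $H_k=\tau^{-2k}$.
\item \textbf{Gegenbauer polynomials} \cite{ANPV21}. The measure lives on a filled ellipse, and $H_k=C_k^{(1+a)}(1/\tau)/C_k^{(1+a)}(1)$ with $a>-1$.
\end{itemize}
In each case the measure collapses to $\mu$ as $\tau\uparrow1$.

The problem is to decide which other families belong on this list. For the classical families, it was raised by Akemann, Nagao, Parra and Vernizzi \cite{ANPV21}, who found the third example. The known restrictions require a strong assumption on the measure. Castrigiano and Klopfer \cite{CK00} proved that $m$ is supported on a line if the polynomials are complete in $L^2(m)$. For the unweighted area measure of a sufficiently regular bounded domain, a recurrence of fixed length forces an ellipse \cite{PS07,KS10}, and the closely related planar Khavinson--Shapiro conjecture was recently proved by Shao and Zhan \cite{SZ26}. These results do not apply to general weights.

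Here we treat arbitrary measures. The answer turns out to depend on how the norms $H_k$ behave near the Hermitian limit, which we measure as follows. By \eqref{H1} below, $H_1(m)>1$ unless $m$ is supported on $\R$.

\begin{defn}
A \emph{Hermitian limit} for $(P_k)$ is a sequence $(m_n)$ of planar orthogonality measures, none supported on $\R$, such that for every $k$ we have $H_k(m_n)\to1$ and the limit
\[
\lambda_k:=\lim_{n\to\infty}\frac{H_k(m_n)-1}{H_1(m_n)-1}
\]
exists and is finite. We call $(\lambda_k)$ the \emph{rate}. The limit is \emph{tame} if $\lambda_k=O(k^d)$ for some $d$.
\end{defn}

All three examples are tame. The first two have $\lambda_k=k$, and the third has $\lambda_k=k(k+2a+2)/(2a+3)$. Informally, tameness says that the scale $1/\lambda_N$ of weak non-Hermiticity is no smaller than a power of $1/N$.

\section{Main results}

Our results fall into three parts.
\begin{itemize}
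\item Theorem~\ref{Thm_Favard} shows that planar orthogonality alone places no restriction on the polynomials.
\item Theorem~\ref{Thm_Bochner} shows that a tame Hermitian limit forces an eigenvalue equation, and characterises the classical families by this property.
\item Theorem~\ref{Thm_geometric} classifies the deformations with geometric norms. This produces a third ensemble, whose limiting law is given in Proposition~\ref{Prop_law}.
\end{itemize}

\subsection{A Favard theorem in the plane}

\begin{thm}[\textbf{Existence of planar weights}]\label{Thm_Favard}
Let $p_k\in\C[z]$ be any polynomials with $\deg p_k=k$. Then they are orthogonal with respect to a strictly positive, real-analytic weight $\omega$ on $\C$ with finite moments. If the $p_k$ have real coefficients, one can take $\omega(\bar z)=\omega(z)$.
\end{thm}

In particular, every family \eqref{rec} is orthogonal with respect to a planar weight. By \cite[Corollary 2.3]{ABO26}, the resulting normal matrix ensemble has, for all $N$, the same holomorphic spectral moments as the Hermitian ensemble of $\mu$. The proof gives no control on the growth of the norms.

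\subsection{Tame Hermitian limits}

Let
\[
I_\mu:=\Big\{s\in\R:\int_\R e^{sx}\,d\mu(x)<\infty\Big\}.
\]
We say that $\mu$ \emph{has an exponential moment} if $0$ is an interior point of the interval $I_\mu$. Named families are understood up to a real affine change of variable.

\begin{thm}[\textbf{A planar Bochner theorem}]\label{Thm_Bochner}
Suppose that $\mu$ has an exponential moment.
\begin{itemize}
\item[\textup{(i)}] If $(P_k)$ has a tame Hermitian limit, then its rate $\lambda_k$ is a polynomial in $k$. Moreover, there are finitely many real numbers $t_l$ and polynomials $\phi,\psi,r_l$ such that, for all $k$,
\begin{equation}\label{eigen}
\phi(x)P_k''(x)+\psi(x)P_k'(x)+\sum_l r_l(x)\big(P_k(x+it_l)-P_k(x)\big)=\lambda_kP_k(x).
\end{equation}
\item[\textup{(ii)}] If $I_\mu$ is unbounded, then a tame Hermitian limit exists if and only if the $P_k$ are Hermite, Laguerre or Jacobi polynomials.
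\item[\textup{(iii)}] A Hermitian limit with $\lambda_k=o(k^2)$ exists if and only if the $P_k$ are Hermite, Laguerre or Meixner--Pollaczek polynomials. Its rate is then $\lambda_k=k$.
\end{itemize}
\end{thm}

\begin{ex}
By (ii), there is no tame Hermitian limit for a weight $e^{-V}$ on $\R$ with $V$ a polynomial of degree at least four. Nor is there one for any compactly supported measure other than a Jacobi weight.
\end{ex}

\begin{rem}
When $I_\mu$ is bounded and $\lambda_k$ has degree at least two, we obtain \eqref{eigen} and the criterion of Proposition~\ref{Prop_rate}, but not an explicit list. This case does occur, see Remark~\ref{Rem_Hahn}.
\end{rem}

\subsection{Geometric norms and the Meixner--Pollaczek ensemble}

For $\rho>1$, a \emph{$\rho$-deformation} of $\mu$ is a planar orthogonality measure with $H_k=\rho^k$ for all $k$. We normalise the Hermite polynomials by $a_k^2=k$ and $b_k=0$. The other two families in Theorem~\ref{Thm_Bochner} (iii) are given by
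\begin{equation}\label{MP}
a_k^2=k(k+\kappa-1),\qquad b_k=(2k+\kappa)c,\qquad \kappa>0,
\end{equation}
with $c=\pm1$ for Laguerre and $|c|<1$ for Meixner--Pollaczek, see \cite{Me34} and \cite[Sections 9.7 and 9.12]{KLS10}. For $n>0$, put
\[
f_n(X):=\frac{2^{n-2}}{\pi\Gamma(n)}\Big|\Gamma\Big(\frac{n+iX}2\Big)\Big|^2,\qquad X\in\R.
\]

\begin{thm}[\textbf{Classification of geometric deformations}]\label{Thm_geometric}
Suppose that $\mu$ has an exponential moment. The following are equivalent.
\begin{itemize}
\item[\textup{(a)}] A $\rho$-deformation exists for a sequence of values $\rho\downarrow1$.
\item[\textup{(b)}] A $\rho$-deformation exists for every $\rho>1$.
\item[\textup{(c)}] The $P_k$ are Hermite, Laguerre or Meixner--Pollaczek polynomials.
\end{itemize}
The $\rho$-deformation is then unique, and is given as follows.
\begin{itemize}
\item \textup{\textbf{(Hermite)}} It has density proportional to $\exp\big(-\frac{x^2}{\rho+1}-\frac{y^2}{\rho-1}\big)$.
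\item \textup{\textbf{(Laguerre)}} It has density proportional to
\[
|z|^{\kappa-1}K_{\kappa-1}\Big(\frac{2\sqrt\rho\,|z|}{\rho-1}\Big)\exp\Big(\frac{2cx}{\rho-1}\Big),
\]
where $K_{\kappa-1}$ is the modified Bessel function.
\item \textup{\textbf{(Meixner--Pollaczek)}} Let
\begin{equation}\label{params}
\sigma=\sqrt{1-c^2},\qquad\theta=\frac{\rho-1}{2\sigma^2},\qquad\delta=\arctan\frac{c}{\sigma(1+\theta)}.
\end{equation}
Choose $j\ge0$ with probability $\frac{(\kappa)_j}{j!}\theta^j(1+\theta)^{-\kappa-j}$. Given $j$, let $X$ have density $(\cos\delta)^{\kappa+j}e^{\delta X}f_{\kappa+j}(X)$, and let $Y$ be an independent simple random walk at time $j$. The deformation is the law of $\sigma(X+iY)$.
\end{itemize}
\end{thm}

The last measure is supported on $\R+i\sigma\mathbb Z$. Hence, within the class of the theorem, the elliptic Ginibre and non-Hermitian Wishart weights are the only deformations that have a density. The law of $(X,Y)$ is a linear image of a negative multinomial-hyperbolic distribution of Casalis \cite{Ca96}. We are not aware of an earlier appearance of its planar orthogonality.

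\begin{rem}
Neither hypothesis can be omitted. For $c=0$ in \eqref{MP}, we can write $P_{2k}(z)=\widetilde P_k(z^2)$. The map $z\mapsto z^2$ then sends a $\rho$-deformation to a $\rho^2$-deformation for $(\widetilde P_k)$, whose real measure lives on $[0,\infty)$ and decays like $e^{-\pi\sqrt x/2}$ up to a power of $x$. So the exponential moment is needed. A single value of $\rho$ in (a) is not enough either, since the subnormal operators of Cowen and Long \cite{CL84} give a $\rho$-deformation of a compactly supported measure.
\end{rem}

\begin{prop}[\textbf{Limiting spectral distribution}]\label{Prop_law}
Fix $\rho>1$ and $|c|\le1$, and let $\kappa/N\to\alpha\in[0,\infty)$. Consider \eqref{gas} with $m$ the $\rho$-deformation for \eqref{MP}. The mean empirical measure of the points $z_j/N$ converges weakly to the law of
\[
\zeta(u,\vartheta)=(2u+\alpha)c+\sqrt{u(u+\alpha)}\,\big(\rho^{1/2}e^{i\vartheta}+\rho^{-1/2}e^{-i\vartheta}\big),
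\]
with $(u,\vartheta)$ uniform on $[0,1]\times[0,2\pi]$. The support is the filled ellipse with centre $(2+\alpha)c$ and semi-axes $\sqrt{1+\alpha}\,(\rho^{1/2}\pm\rho^{-1/2})$.
\end{prop}

For $c=1$ this is, up to scaling, the non-Hermitian Marchenko--Pastur law of \cite{ABK21}.

\subsection*{Plan of the paper}
Section~\ref{Sec_prelim} states two classical theorems and translates planar moments into commutators with the Jacobi matrix. Section~\ref{Sec_proofs} contains the proofs. The main step is to attach to a Hermitian limit a positive measure on $\C$, and to show that in the tame case it lives on finitely many horizontal lines.

\section{Preliminaries}\label{Sec_prelim}

\subsection{Two classical theorems}
\begin{itemize}
\item \textbf{Haviland's theorem} \cite{Ha36}. A linear functional on $\R[x,y]$ which is nonnegative on all everywhere nonnegative polynomials is integration against a positive measure on $\R^2$.
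\item \textbf{Bochner's theorem} \cite{Bo29}. If all the $P_k$ in \eqref{rec} are eigenfunctions of a differential operator of order exactly two, then they are Hermite, Laguerre or Jacobi polynomials.
\end{itemize}

\subsection{Gram matrices and commutators}

A linear functional $L$ on $\C[z,\bar z]$ is determined by its Gram matrix
\[
\sG(L)_{l,k}:=L\big(P_k(z)P_l(\bar z)\big),\qquad l,k\ge0.
\]
We regard measures as functionals, and write $gL$ for $f\mapsto L(gf)$. For instance, $\sG(\mu)$ is the identity matrix $\mathsf I$. A banded matrix $\sT$ acts on polynomials by $\sT P_k=\sum_l\sT_{l,k}P_l$, so that the Jacobi matrix $\sJ$ of \eqref{rec} is multiplication by the variable. Put
\[
\D\sT:=\sT\sJ-\sJ\sT.
\]
By \eqref{rec}, $\sG(zL)=\sG(L)\sJ$ and $\sG(\bar zL)=\sJ\sG(L)$. Therefore
\begin{equation}\label{comm}
\sG(2iyL)=\D\,\sG(L).
\end{equation}
Iterated commutators of this kind are a standard tool in the bispectral problem \cite{DG86}.

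For a diagonal matrix $\sG=\operatorname{diag}(g_k)$, we have $(\D\sG)_{l,k}=(g_l-g_k)\sJ_{l,k}$, and hence
\begin{equation}\label{diag}
-(\D^2\sG)_{k,k}=2a_{k+1}^2(g_{k+1}-g_k)-2a_k^2(g_k-g_{k-1}).
\end{equation}
The case $k=0$, together with \eqref{comm}, shows that a planar orthogonality measure satisfies
\begin{equation}\label{H1}
a_1^2\big(H_1(m)-1\big)=2\int y^2\,dm.
\end{equation}

We say that $\sT$ has \emph{width} $w$ if $\sT_{l,k}=0$ for $l>k+w$; we do not require $w$ to be minimal. For $w\ge0$, its \emph{symbol} at width $w$ is
\[
t(k):=\frac{\sT_{k+w,k}}{a_{k+1}\cdots a_{k+w}},\qquad k\ge0.
\]
Write $\Delta t(k)=t(k+1)-t(k)$. Since
\[
(\D\sT)_{k+w+1,k}=\sT_{k+w+1,k+1}\,a_{k+1}-a_{k+w+1}\sT_{k+w,k},
\]
induction gives the rule
\begin{equation}\label{symbol}
\D^j\sT\ \text{ has width $w+j$ and symbol $\Delta^jt$.}
\end{equation}

\section{Proofs}\label{Sec_proofs}

\subsection{Proof of Theorem~\ref{Thm_Favard}}

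We choose the norms successively, each much larger than the previous ones. This device goes back to Boas \cite{Bo39} in the one-dimensional moment problem.

Let $\Pi_{2n}$ be the space of polynomials in $z,\bar z$ of total degree at most $2n$, and let $\Pi_{2n}^+$ be the set of its nonzero, everywhere nonnegative elements. The elements of $\Pi_{2n}^+$ of unit norm form a compact set. This gives the following observation for linear functionals $L_1,L_2$ that are real on $\Pi_{2n}^+$.
\begin{itemize}
\item[$(\ast)$] Suppose that $L_1\ge0$ on $\Pi_{2n}^+$, and that $L_2>0$ at the zeros of $L_1$ in $\Pi_{2n}^+$. Then $L_1+\varepsilon L_2>0$ on $\Pi_{2n}^+$ for all small $\varepsilon>0$.
\end{itemize}

\begin{lem}\label{Lem_ext}
Let $\deg p_k=k$ and $h_0,\dots,h_n>0$. Define $L$ on $\Pi_{2n}$ by $L(p_k\overline{p_l})=h_k\delta_{k,l}$ for $k+l\le2n$, and suppose that $L>0$ on $\Pi_{2n}^+$. Then all the $p_k$ are orthogonal with respect to a strictly positive, real-analytic weight with finite moments, and their squared norms equal $h_k$ for $k\le n$.
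\end{lem}

\begin{proof}
We may assume that the $p_k$ are monic. For every $d$, the products $p_k\overline{p_l}$ with $k+l\le2d$ form a basis of $\Pi_{2d}$. Any positive $h_{n+1},\dots,h_d$ therefore extend $L$ to $\Pi_{2d}$ by the same rule, and $L(\bar f)=\overline{L(f)}$. By compactness, we can fix $s>0$ such that
\[
\widetilde L:=L\circ e^{-s\partial\bar\partial}
\]
is positive on $\Pi_{2n}^+$.

Let $d>n$, and suppose that $h_0,\dots,h_{d-1}$ make $\widetilde L$ positive on $\Pi_{2d-2}^+$. On $\Pi_{2d}$ we have $\widetilde L=h_dL_1+L_2$, where $L_1(f)$ is the coefficient of $z^d\bar z^d$ in $f$, and $L_2$ does not depend on $h_d$. For $f\in\Pi_{2d}^+$, the homogeneous part of degree $2d$ is nonnegative, and $L_1(f)$ is its mean over the unit circle. Thus $L_1(f)\ge0$. If $L_1(f)=0$, this part vanishes. A nonnegative polynomial has even degree, so $f\in\Pi_{2d-2}^+$ and $L_2(f)=\widetilde L(f)>0$. By $(\ast)$, a large $h_d$ makes $\widetilde L$ positive on $\Pi_{2d}^+$.

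After all the $h_d$ have been chosen, Haviland's theorem represents $\widetilde L$ by a positive measure $\widetilde m$. The weight
\[
\omega(z)=\frac1{\pi s}\int e^{-|z-\xi|^2/s}\,d\widetilde m(\xi)
\]
is strictly positive and real-analytic, and has finite moments. For every polynomial $f$, it satisfies $\int f\omega\,dx\,dy=\widetilde L(e^{s\partial\bar\partial}f)=L(f)$.
\end{proof}

Theorem~\ref{Thm_Favard} is the case $n=0$. For real coefficients, replace $\omega(z)$ by $(\omega(z)+\omega(\bar z))/2$. \qed

\subsection{Proof of Theorem~\ref{Thm_Bochner}}

We first describe all possible rates. For a real sequence with $\lambda_0=0$ and $\lambda_1=1$, put
\[
\Lambda:=\operatorname{diag}(\lambda_k),\qquad\sC:=-\D^2\Lambda.
\]

\begin{prop}\label{Prop_rate}
The sequence $(\lambda_k)$ is the rate of a Hermitian limit if and only if $\sC=\sG(\nu)$ for a positive measure $\nu$ on $\C$ with finite moments. In that case, the measures $m_n$ can be chosen with strictly positive densities.
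\end{prop}

\begin{proof}
Given a Hermitian limit, let $\nu_n=4y^2m_n/(H_1(m_n)-1)$. By \eqref{comm} and $\D\mathsf I=0$,
\[
\sG(\nu_n)=-\D^2\Big(\frac{\sG(m_n)-\mathsf I}{H_1(m_n)-1}\Big)\longrightarrow\sC
\]
entrywise. Hence all moments of $\nu_n$ converge. A subsequence then converges weakly, together with all its moments, to a positive measure $\nu$ with $\sG(\nu)=\sC$.

Conversely, let $\ell$ be the functional with $\sG(\ell)=\Lambda$. By \eqref{comm}, $\ell(4y^2g)=\int g\,d\nu$ for all polynomials $g$. Let $m^0$ be a planar orthogonality measure with strictly positive density, as provided by Theorem~\ref{Thm_Favard}.

If $f\in\Pi_{2n}^+$ and $\int f\,d\mu=0$, then $f$ vanishes on $\R$, because $\mu$ has infinite support. So $f=4y^2g$ with $g\ge0$, and $\ell(f)\ge0$. By $(\ast)$, there is $\varepsilon\in(0,1/n)$ such that
\[
\frac{\mu+\varepsilon(\ell+m^0/n)}{1+\varepsilon/n}
\]
is positive on $\Pi_{2n}^+$. This functional has a diagonal Gram matrix and takes the value $1$ at $f=1$. Lemma~\ref{Lem_ext} gives a planar orthogonality measure $m_n$ with
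\[
H_k(m_n)-1=\frac{\varepsilon}{1+\varepsilon/n}\Big(\lambda_k+\frac{H_k(m^0)-1}{n}\Big),\qquad k\le n.
\]
These measures form a Hermitian limit with rate $(\lambda_k)$.
\end{proof}

In the next three lemmas, $\mu$ has an exponential moment, $(\lambda_k)$ is the rate of a tame Hermitian limit, and $\nu$ is as in Proposition~\ref{Prop_rate}. Let $\mathcal K_n(z)=\sum_{k<n}|P_k(z)|^2$. Summing \eqref{diag}, we find
\begin{equation}\label{Dn}
D_n:=\int\mathcal K_n\,d\nu=2a_n^2(\lambda_n-\lambda_{n-1}).
\end{equation}
The sequence $D_n$ is nondecreasing and $D_1=2a_1^2>0$, so $\lambda_n$ is increasing. The monic orthogonal polynomial of degree $n$ has norm $a_1\cdots a_n$, which is at most the norm of $x^n$. The exponential moment thus gives a constant $M$ with
\begin{equation}\label{prod}
a_1\cdots a_n\le(Mn)^n.
\end{equation}
Consequently,
\[
D_1^nD_n^n\le D_1\cdots D_{2n}\le(2\lambda_{2n})^{2n}(2Mn)^{4n}.
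\]
By tameness, there is an integer $E\ge1$ such that
\begin{equation}\label{growth}
D_n=O(n^E).
\end{equation}

\begin{lem}\label{Lem_strip}
The measure $\nu$ is supported in a strip $|y|\le y_0$. If $I_\mu$ is unbounded, it is supported on $\R$.
\end{lem}

\begin{proof}
Take $s_-<0<s_+$ with $2s_\pm\in I_\mu$, and let $W=s_+-s_-$. Let $s(u)$ be a conformal map of the unit disc onto the strip $s_-<\re s<s_+$ with $s(0)=0$. Expand
\[
e^{zs(u)}=\sum_{k\ge0}q_k(z)u^k,\qquad\deg q_k\le k.
\]
The left-hand side is bounded in $L^2(\mu)$, uniformly in $u$. By Cauchy's formula, the $q_k$ are bounded in $L^2(\mu)$ as well. Since $|q_k(z)|^2\le\mathcal K_{k+1}(z)\|q_k\|_{L^2(\mu)}^2$, it follows from \eqref{growth} that $\|q_k\|_{L^2(\nu)}=O((k+1)^{E/2})$. Minkowski's inequality now gives
\begin{equation}\label{Laplace bound}
\int|e^{zs(u)}|^2\,d\nu(z)=O\big((1-|u|)^{-E-2}\big).
\end{equation}

Up to a rotation, the inverse map is $u=(\xi-\xi_0)/(\xi-\bar\xi_0)$, where $\xi=e^{i\pi(s-s_-)/W}$ and $\xi_0=e^{-i\pi s_-/W}$. For $s=iv$ with $v\in\R$, this yields
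\[
1-|u|^2=\frac{4\im\xi\,\im\xi_0}{|\xi-\bar\xi_0|^2}\ge(\im\xi_0)^2e^{-\pi|v|/W}.
\]
By \eqref{Laplace bound}, $\int e^{-2vy}\,d\nu=O(e^{\pi(E+2)|v|/W})$. Letting $v\to\pm\infty$, we conclude that $|y|\le\pi(E+2)/(2W)$ on the support of $\nu$. If $I_\mu$ is unbounded, $W$ can be taken arbitrarily large.
\end{proof}

Mass off the real axis forces the coefficients $a_k$ to be large, in the following sense.

\begin{lem}\label{Lem_good}
Suppose that $\nu$ is not supported on $\R$. There are a constant $B_1$ and an infinite set $\mathcal N$ of positive integers such that
\begin{equation}\label{good}
\frac1{a_{k+1}\cdots a_{k+j}}\le\frac{B_1^j}{(k(k+j))^{j/2}},\qquad k\in\mathcal N,\quad j\ge0.
\end{equation}
\end{lem}

\begin{proof}
The Christoffel--Darboux formula gives
\[
|y|\,\mathcal K_n=a_n\big|\im(P_n\overline{P_{n-1}})\big|\le\frac{a_n}2(\mathcal K_{n+1}-\mathcal K_{n-1}).
\]
Hence $\mathcal K_{n+1}\ge(1+2|y|/a_n)\mathcal K_{n-1}$. Since $\mathcal K_2\mathcal K_1\ge1$, we obtain
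\[
\mathcal K_{n+1}^2\ge\mathcal K_{n+1}\mathcal K_n\ge\prod_{k=2}^n\Big(1+\frac{2|y|}{a_k}\Big).
\]
Choose $\eta>0$ with $\nu(|y|\ge\eta)>0$. Put $\epsilon_k=\log(1+2\eta/a_k)$ and $\Sigma_n=\epsilon_1+\dots+\epsilon_n$. By \eqref{Dn} and \eqref{growth}, $\Sigma_n\le2E\log n+O(1)$.

With $E'=2E+1$, the sequence $\Sigma_n-E'\log n$ tends to $-\infty$. So there are infinitely many $k$ at which it is at least as large as all its later values. Let $\mathcal N$ be the set of these $k$. For $k\in\mathcal N$ and $j\ge1$,
\[
\epsilon_{k+1}+\dots+\epsilon_{k+j}\le E'\log(1+j/k).
\]
We have $2\eta/a_l=e^{\epsilon_l}-1\le\epsilon_le^{\epsilon_l}$. The arithmetic-geometric mean inequality therefore gives
\[
\prod_{l=1}^j\frac{2\eta}{a_{k+l}}\le\Big(\frac{E'\log(1+j/k)}{j}\Big)^j\Big(1+\frac jk\Big)^{E'}.
\]
Now \eqref{good} follows from $\log(1+v)\le v/\sqrt{1+v}$ for $v\ge0$, and $1+j/k\le2^j$.
\end{proof}

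For a polynomial $f$ in one variable, \eqref{comm} shows that $\sG(f(y)\nu)=f(\D/2i)\,\sC$. This matrix is banded. The key point is that its symbol is a polynomial of controlled degree.

\begin{lem}\label{Lem_poly}
Suppose that $\nu$ is not supported on $\R$. Let $f\in\C[y]$, and let $\sT=\sG(f\nu)$ have width $w\ge0$ and symbol $t$. Then $t$ is a polynomial of degree at most $E-w$. In particular, $t=0$ if $w>E$.
\end{lem}

\begin{proof}
In this proof, implied constants are independent of $j$ and $k$. By \eqref{comm}, Lemma~\ref{Lem_strip} and the Cauchy--Schwarz inequality, for $l\ge k$ we have
\[
|(\D^j\sT)_{l,k}|=\Big|\int(2iy)^jf(y)P_k\overline{P_l}\,d\nu\Big|\lesssim(2y_0)^jD_{l+1}.
\]
Taking $l=k+w+j$, and using \eqref{symbol} and \eqref{growth}, we get
\begin{equation}\label{diff1}
|\Delta^jt(k)|\lesssim\frac{(2y_0)^j(k+w+j+1)^E}{a_{k+1}\cdots a_{k+w+j}},\qquad j,k\ge0.
\end{equation}
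By \eqref{good}, there is then a constant $B$ such that
\begin{equation}\label{diff2}
|\Delta^jt(k)|\lesssim\frac{k^{E-w}B^j}{(k(k+j))^{j/2}},\qquad k\in\mathcal N,\quad j\ge0.
\end{equation}

We use this bound to extrapolate from large $k$ back to $0$. Applying \eqref{good} for one fixed $k\in\mathcal N$, we see that $a_1\cdots a_j$ grows faster than any exponential. By \eqref{diff1}, the sequence $(\Delta^jt(0))_{j\ge0}$ thus lies in the Banach space with norm $\sup_j2^j|v_j|$. The shift $(\mathsf Sv)_j=v_{j+1}$ has norm $1/2$ on this space, and
\[
(\Delta^jt(k))_{j\ge0}=(1+\mathsf S)^k(\Delta^jt(0))_{j\ge0}.
\]
Inverting by the binomial series, we obtain
\[
\Delta^nt(0)=\sum_{j\ge0}\binom{-k}{j}\Delta^{n+j}t(k),\qquad n\ge0.
\]
Since $|\binom{-k}j|\le(k+j)^j/j!$, the bound \eqref{diff2} gives, for $k\in\mathcal N$,
\[
|\Delta^nt(0)|\lesssim k^{E-w-n}B^n\sum_{j\ge0}\frac{B^j}{j!}\Big(1+\frac jk\Big)^{j/2}
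\le k^{E-w-n}B^n\sum_{j\ge0}\frac{B^j(1+j)^{j/2}}{j!}.
\]
The last series converges. Letting $k\to\infty$ in $\mathcal N$, we find $\Delta^nt(0)=0$ for every $n>E-w$. The lemma follows from Newton's formula $t(k)=\sum_n\binom kn\Delta^nt(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Bochner} (i)]
By \eqref{symbol}, $\sC$ has width $2$ and symbol $-\Delta^2\lambda$. If $\nu$ is supported on $\R$, then $\D\sC=0$ and so $\Delta^3\lambda=0$. Otherwise, $\Delta^2\lambda$ is a polynomial by Lemma~\ref{Lem_poly}. In both cases $\lambda_k$ is a polynomial in $k$.

Next we show that $\nu$ is supported on finitely many horizontal lines. We may assume that it is not supported on $\R$. The real vector space
\[
\mathcal V=\{\sG(f\nu):f\in\R[y]\}
\]
consists of banded Hermitian matrices. Let $\mathcal V_w$ be the subspace of those with width $w$. Then $\mathcal V_{-1}=\{0\}$, and the symbol map on $\mathcal V_w$ has kernel $\mathcal V_{w-1}$. By Lemma~\ref{Lem_poly}, this map has finite rank for every $w$, and vanishes for $w>E$. Hence $\mathcal V$ is finite dimensional, and $\sG(f\nu)=0$ for some nonzero $f\in\R[y]$. It follows that $\int f(y)^2\,d\nu=0$, which proves the claim.

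Let $y_l$ be the heights of these lines, and let $\sC_l$ be the Gram matrix of the restriction of $\nu$ to $y=y_l$. By Lagrange interpolation, $\sC_l=\sG(f\nu)$ for a polynomial $f(y)$, so $\sC_l$ is banded. By \eqref{comm},
\[
\D^j\Lambda=-\sum_l(2iy_l)^{j-2}\sC_l,\qquad j\ge2.
\]
Every linear operator on polynomials has a unique expansion $\sum_jg_j(x)\partial_x^j/j!$ with polynomial coefficients. For $\Lambda$, the relation $\D\partial_x^j=j\partial_x^{j-1}$ shows that $g_j=(\D^j\Lambda)P_0$. As $g_0=0$, we arrive at
\begin{equation}\label{operator}
\Lambda=g_1(x)\partial_x-\sum_l(\sC_lP_0)(x)\sum_{j\ge2}\frac{(2iy_l)^{j-2}}{j!}\partial_x^j.
\end{equation}
The inner sum equals $\partial_x^2/2$ if $y_l=0$, and $(e^{2iy_l\partial_x}-1-2iy_l\partial_x)/(2iy_l)^2$ otherwise. This proves \eqref{eigen} with $t_l=2y_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Bochner} (ii)]
Given a tame limit, $\nu$ is supported on $\R$ by Lemma~\ref{Lem_strip}. Then \eqref{operator} is a differential operator. Its order is exactly two, because $\sC_{0,0}=2a_1^2>0$. Bochner's theorem applies.

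Conversely, each classical family consists of eigenfunctions of an operator $\Lambda=-\phi\partial_x^2+\psi\partial_x$ with $\phi\ge0$ on the support of $\mu$. The eigenvalues are $O(k^2)$ and are positive for $k\ge1$, so we can normalise $\lambda_1=1$. Then $-\D^2\Lambda=2\phi(\sJ)=\sG(2\phi\mu)$, and Proposition~\ref{Prop_rate} provides a tame limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Bochner} (iii)]
Suppose that $\lambda_k=o(k^2)$. By (i), $\lambda_k=k$. The matrix $\sC$ is then symmetric, tridiagonal and positive semidefinite, with
\begin{equation}\label{C entries}
\sC_{k,k}=2(a_{k+1}^2-a_k^2),\qquad\sC_{k+1,k}=a_{k+1}(b_{k+1}-b_k).
\end{equation}
In particular, $a_k$ is nondecreasing. By \eqref{prod}, $a_1^na_n^{4n}\le(5Mn)^{5n}$, and so
\begin{equation}\label{a bound}
a_n=O(n^{5/4}).
\end{equation}

We first show that $\Delta b$, which is the symbol of $\sC$ at width $1$, is constant. If $\nu$ is supported on $\R$, this follows from $\D\sC=0$. Otherwise $\Delta b$ is a polynomial, by Lemma~\ref{Lem_poly}. Positivity of $\sC$ gives
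\[
a_{l+1}|\Delta b(l)|\le\tfrac12(\sC_{l,l}+\sC_{l+1,l+1})=a_{l+2}^2-a_l^2.
\]
For $k\in\mathcal N$ and $l\ge k$, we have $a_{l+1}\ge a_{k+1}\ge k/B_1$ by \eqref{good}. Hence
\[
\sum_{l=k}^{2k}|\Delta b(l)|\le\frac{2B_1a_{2k+2}^2}{k}=O(k^{3/2}),\qquad k\in\mathcal N.
\]
This is impossible for a nonconstant polynomial. Thus $b_k=b_0+\beta k$ for some $\beta\in\R$.

By \eqref{symbol}, $\D\sC=\sG(2iy\nu)$ now has width $1$. Its symbol at this width is
\[
\sC_{k+1,k+1}-\sC_{k,k}-\beta^2=2\Delta^2(a^2)(k)-\beta^2.
\]
This vanishes if $\nu$ is supported on $\R$, and is a polynomial by Lemma~\ref{Lem_poly} otherwise. So $a_k^2$ is a polynomial in $k$. By \eqref{a bound} and $a_0=0$,
\[
a_k^2=k\big(\gamma+A(k-1)\big),\qquad\gamma>0,\quad A\ge0.
\]

Finally, suppose that $\beta\ne0$, and test $\sC$ on the vector with entries $(-\operatorname{sgn}\beta)^l$ for $n\le l<n+r$, and $0$ elsewhere. This gives
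\[
\sum_{l=n}^{n+r-1}(\gamma+2Al)\ge|\beta|\sum_{l=n+1}^{n+r-1}a_l.
\]
For $A=0$ and $r=2$, this fails when $n$ is large. For $A>0$, we divide by $n$ and let $n\to\infty$, and then $r\to\infty$, to find $|\beta|\le2\sqrt A$. Hence either $A=\beta=0$, which is the Hermite case, or an affine change of variable gives \eqref{MP} with $\kappa=\gamma/A$ and $c=\beta/(2\sqrt A)\in[-1,1]$.

For the converse, let $\rho\downarrow1$ in the deformations constructed in the next subsection.
\end{proof}

\begin{rem}\label{Rem_Hahn}
Let $\mu$ have density proportional to $w_{a,b}(x)=|\Gamma(a+ix)\Gamma(b+ix)|^2$ with $a,b>0$, so that the $P_k$ are continuous Hahn polynomials. By the forward shift relation and the norms in \cite[Section 9.4]{KLS10}, the differences $P_k(x+\frac i2)-P_k(x-\frac i2)$ are orthogonal for $w_{a+1/2,b+1/2}$, with squared norms proportional to $k(k+2a+2b-1)$. Expand this diagonal matrix into four terms. The two cross terms are linear functionals of the product $P_kP_l$, so $\D$ annihilates them. The other two form the Gram matrix of a positive measure on the lines $y=\pm\frac12$. Proposition~\ref{Prop_rate} therefore gives a tame Hermitian limit with quadratic rate.
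\end{rem}

\subsection{Proof of Theorem~\ref{Thm_geometric}}

Clearly (b) implies (a). The measures in (a) form a Hermitian limit with $\lambda_k=k$, so the necessity part of Theorem~\ref{Thm_Bochner} (iii) gives (c). It remains to verify that the three stated measures are $\rho$-deformations. The computation will show that their Laplace transforms are finite near the origin. Since \eqref{planar} prescribes all moments, this also proves uniqueness.

Throughout, $s$ and $t$ are small, $p=s+t$ and $q=s-t$. Thus $sz+t\bar z=px+iqy$.

\medskip\noindent\textit{Hermite case.} The monic polynomials $Q_k$ have generating function $e^{sz-s^2/2}=\sum_kQ_k(z)s^k/k!$ and squared norms $k!$ in $L^2(\mu)$. The stated Gaussian measure satisfies
\[
\int e^{sz+t\bar z}\,dm=\exp\Big(\frac{\rho+1}4p^2-\frac{\rho-1}4q^2\Big)=e^{(s^2+t^2)/2+\rho st}.
\]
Comparing coefficients gives $\int Q_k\overline{Q_l}\,dm=\rho^kk!\,\delta_{k,l}$.

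\medskip\noindent\textit{A common formula for \eqref{MP}.} Now the monic polynomials $Q_k$ have squared norms $k!\,(\kappa)_k$. By the recurrence, $\Phi(u)=\sum_kQ_k(z)u^k/k!$ solves
\[
(1+2cu+u^2)\Phi'(u)=(z-\kappa c-\kappa u)\Phi(u),\qquad\Phi(0)=1.
\]
With $\sigma=\sqrt{1-c^2}$, put
\[
S(s)=\frac{\sin\sigma s}{\sigma},\qquad F(s)=\cos\sigma s-cS(s),\qquad u(s)=\frac{S(s)}{F(s)},
\]
where $S(s)=s$ if $\sigma=0$. Then $u'=F^{-2}=1+2cu+u^2$, and the differential equation gives $\Phi(u(s))=F(s)^\kappa e^{sz}$.

The required orthogonality says that the integral of $\Phi(u(s))$ at $z$ times $\Phi(u(t))$ at $\bar z$ equals $(1-\rho u(s)u(t))^{-\kappa}$. Since $F(s)F(t)=F(p)+S(s)S(t)$, this is equivalent to
\begin{equation}\label{target}
\int e^{px+iqy}\,dm=\big(F(p)-(\rho-1)S(s)S(t)\big)^{-\kappa}.
\end{equation}

\medskip\noindent\textit{Laguerre case.} For $c=\pm1$, the right-hand side of \eqref{target} is
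\[
\Big(1-cp-\frac{\rho-1}4(p^2-q^2)\Big)^{-\kappa}.
\]
Let $T$ have density $T^{\kappa-1}e^{-T}/\Gamma(\kappa)$ on $(0,\infty)$. Given $T$, let $x$ and $y$ be independent Gaussian variables with means $cT$ and $0$, and common variance $(\rho-1)T/2$. This law has the required transform. Its density is proportional to
\[
e^{2cx/(\rho-1)}\int_0^\infty T^{\kappa-2}\exp\Big(-\frac{\rho T}{\rho-1}-\frac{|z|^2}{(\rho-1)T}\Big)\,dT,
\]
which is a constant multiple of the stated Bessel weight.

\medskip\noindent\textit{Meixner--Pollaczek case.} For $|c|<1$, we have $S(s)S(t)=(\cos\sigma q-\cos\sigma p)/(2\sigma^2)$. In the notation \eqref{params}, the right-hand side of \eqref{target} becomes
\[
\Big((1+\theta)\frac{\cos(\sigma p+\delta)}{\cos\delta}-\theta\cos\sigma q\Big)^{-\kappa}
=\sum_{j\ge0}\frac{(\kappa)_j}{j!}\frac{\theta^j}{(1+\theta)^{\kappa+j}}\Big(\frac{\cos\delta}{\cos(\sigma p+\delta)}\Big)^{\kappa+j}(\cos\sigma q)^j.
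\]
The series converges absolutely for small complex $p,q$. The normalisation of the Meixner--Pollaczek weight \cite[Section 9.7]{KLS10} reads
\[
\int_\R e^{vX}f_n(X)\,dX=(\cos v)^{-n},\qquad|\re v|<\pi/2.
\]
So the last two factors in the $j$-th term are the conditional expectations of $e^{\sigma pX}$ and $e^{i\sigma qY}$. For real $p$ and imaginary $q$, the integrands are positive, and we may sum over $j$. This shows that the law of $\sigma(X+iY)$ has a finite Laplace transform near the origin, and that it satisfies \eqref{target}. \qed

\subsection{Proof of Proposition~\ref{Prop_law}}

The polynomials $e_k=\rho^{-k/2}P_k$ are orthonormal in $L^2(m)$, and
\[
ze_k=\rho^{1/2}a_{k+1}e_{k+1}+b_ke_k+\rho^{-1/2}a_ke_{k-1}.
\]
Let $\mathsf A$ be the real tridiagonal matrix of this recurrence. The one-point measure of \eqref{gas} is $\sum_{k<N}|e_k|^2\,dm$. As in \cite[Theorem 2.2]{ABO26}, it follows that
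\[
\mathbb E\sum_{j=1}^Nz_j^{p_1}\bar z_j^{\,p_2}=\sum_{k<N}\sum_l(\mathsf A^{p_1})_{l,k}(\mathsf A^{p_2})_{l,k}.
\]
The entries of $\mathsf A/N$ involved here are uniformly bounded. As $k/N\to u\in(0,1]$, those near position $(k,k)$ converge to the Fourier coefficients of $\zeta(u,\cdot)$. Parseval's identity and bounded convergence give
\[
\lim_{N\to\infty}\frac1{N^{p_1+p_2+1}}\mathbb E\sum_{j=1}^Nz_j^{p_1}\bar z_j^{\,p_2}=\int_0^1\int_0^{2\pi}\zeta^{p_1}\bar\zeta^{\,p_2}\,\frac{d\vartheta}{2\pi}\,du.
\]
The limiting law has compact support, so convergence of moments implies weak convergence.

The ellipse traced by $\zeta(u,\cdot)$ has support function
\[
(2u+\alpha)c\cos\varphi+\sqrt{u(u+\alpha)}\,\sqrt{4\cos^2\varphi+(\rho^{1/2}-\rho^{-1/2})^2}.
\]
This is strictly increasing in $u$, because $|c|\le1$ and $\frac d{du}\sqrt{u(u+\alpha)}\ge1$. The ellipses are therefore nested and grow continuously from a point. Their union is the filled ellipse at $u=1$. \qed

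\end{document}
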